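\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\FL}{\mathcal FL}
\newcommand{\NN}{\mathcal N}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\RR}{\mathcal R}
\newcommand{\D}{\mathsf D}
\newcommand{\ind}{\mathbf 1}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\dl}{\delta}
\newcommand{\eps}{\varepsilon}
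\newcommand{\om}{\omega}
\newcommand{\les}{\lesssim}
\newcommand{\wt}{\widetilde}
\newcommand{\ft}{\widehat}
\newcommand{\cj}{\overline}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Uniqueness threshold for hyperbolic NLS]
{The threshold for uniqueness of the 2-$d$ periodic cubic hyperbolic nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the cubic hyperbolic nonlinear Schr\"odinger equation on $\T^2$ is unconditionally locally well-posed in the Fourier--Lebesgue space $\FL^{s,p}$, $1<p<\infty$, if and only if $s>1-\frac1p$. Below this threshold uniqueness itself fails. For every $s<1-\frac1p$ we construct two solutions in $C([0,T];\FL^{s,p})$ with the same initial data, and their nonlinearities are ordinary integrable functions. Above the threshold we prove uniqueness among all distributional solutions, which removes a restriction for $p>3$ in a theorem of Ba\c{s}ako\u{g}lu, Oh, and Wang. For $p\le2$ we also prove uniqueness at the threshold. In particular, solutions in $C([0,T];H^s(\T^2))$ are unique if and only if $s\ge\frac12$.
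\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Hyperbolic nonlinear Schr\"odinger equation}

This paper concerns the cubic hyperbolic nonlinear Schr\"odinger equation (HNLS) on $\T^2=(\R/2\pi\Z)^2$:
\begin{equation}\label{HNLS}
i\partial_tu+\Box u+|u|^2u=0,\qquad \Box=\partial_{x_1}^2-\partial_{x_2}^2 .
\end{equation}
We measure regularity in the Fourier--Lebesgue norms
\[
\|f\|_{\FL^{s,p}}=\|\jb n^s\ft f(n)\|_{\l^p(\Z^2)},\qquad \FL^p=\FL^{0,p},\qquad \FL^{s,2}=H^s .
\]

The operator $\Box$ annihilates functions of $x_1+x_2$, so on such functions \eqref{HNLS} is an ODE. This lack of dispersion governs the local theory. Wang \cite{Wang} proved local well-posedness in $H^s$ for $s>\frac12$ and showed that the solution map is not $C^3$ for $s<\frac12$. Liu and Zheng \cite{LiuZ} extended the latter result to $s=\frac12$. Shen and Wang \cite{SW} recently proved norm inflation in $H^s$ for $s\le\frac12$, $s\ne0$. For $1<p<\infty$, Ba\c{s}ako\u{g}lu, Oh, and Wang \cite[Theorem 1.2]{BOW} proved local well-posedness in $\FL^{s,p}$ for $s>1-\frac1p$, and the failure of $C^3$-smoothness for $s<1-\frac1p$.

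\subsection{Unconditional uniqueness}

Following Kato \cite{Kato}, uniqueness is called unconditional if it does not rely on membership in an auxiliary space. We ask of a solution only that its nonlinearity be integrable, so that the equation has a meaning.

\begin{definition}\label{DEF:sol}
A \emph{solution} to \eqref{HNLS} on $[0,T]$ is a function $u\in L^3([0,T]\times\T^2)$ that is continuous in time with values in $\mathcal D'(\T^2)$ and satisfies \eqref{HNLS} in the sense of distributions.
\end{definition}

We say that \eqref{HNLS} is unconditionally locally well-posed in $\FL^{s,p}$ if each initial datum has a neighborhood and a time $T>0$ for which solutions in $C([0,T];\FL^{s,p})$ exist, are unique, and depend continuously on the data. Using the normal form method of \cite{GKO,OW}, it was shown in \cite[Theorem 1.4]{BOW} that this is the case when
\begin{equation}\label{old}
s>\max\Big(1-\frac1p,\ \frac43-\frac2p\Big),\qquad 1<p<\infty .
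\end{equation}
The second condition guarantees $\FL^{s,p}\subset L^3$. The ill-posedness results above say nothing about uniqueness for $s\le1-\frac1p$, since they are based on explicit smooth solutions. For comparison, solutions to the elliptic cubic NLS on $\T^2$ are unique in $H^s$ for $s>\frac25$ \cite{Kishi}.

Our main result shows that $1-\frac1p$ is the threshold for uniqueness itself.

\begin{theorem}\label{THM:1}
Let $1\le p\le\infty$, $s<1-\frac1p$, and $3\le q<\infty$. Then there exist $T>0$ and two solutions
\[
u,\wt u\in C\big([0,T];\FL^{s,p}(\T^2)\cap L^q(\T^2)\big)
\]
to \eqref{HNLS} such that $u(0)=\wt u(0)$, while $u\not\equiv\wt u$ on $[0,T']$ for every $0<T'\le T$.
\end{theorem}

For the periodic cubic NLS in one dimension, non-unique solutions were constructed by Christ \cite{Christ} and by Peng \cite{Peng}. Those solutions lie outside $C_tL^3_x$, and their nonlinearity is defined in a generalized sense. In Theorem \ref{THM:1} the nonlinearity is the pointwise product. For $q\ge4$ both solutions conserve mass, and for $p=2$ they can be almost half a derivative smoother than the scaling-critical space $L^2$.

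In the positive direction we prove the following.

\begin{theorem}\label{THM:2}
Let $1<p<\infty$, and assume one of the following\textup{:}
\[
\textup{(i)}\ \ s>1-\tfrac1p,\qquad\qquad \textup{(ii)}\ \ s=1-\tfrac1p\ \text{ and }\ p\le2 .
\]
Then two solutions to \eqref{HNLS} in $L^\infty([0,T];\FL^{s,p}(\T^2))$ with the same initial data coincide.
\end{theorem}

Part (i) removes the second condition in \eqref{old}. Part (ii) gives uniqueness at a regularity where the problem is ill-posed. Together the two theorems yield a classification.

\begin{corollary}\label{COR}
\textup{(i)} Let $1<p<\infty$. Then \eqref{HNLS} is unconditionally locally well-posed in $\FL^{s,p}(\T^2)$ if and only if $s>1-\frac1p$.

\smallskip\noindent
\textup{(ii)} Let $1<p\le2$. Then solutions in $C([0,T];\FL^{s,p}(\T^2))$ are determined by their initial data if and only if $s\ge1-\frac1p$. In $H^s(\T^2)$ this condition reads $s\ge\frac12$.
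\end{corollary}

\begin{remark}
For $2<p<\infty$ and $s=1-\frac1p$ we prove ill-posedness (Proposition \ref{PROP:ill}), but we do not know whether uniqueness holds. Theorem \ref{THM:2} makes no claim about generalized solutions outside $L^3_{t,x}$.
\end{remark}

\begin{remark}
For Theorem \ref{THM:2}\,(i) we differentiate a truncated flow along the given solution. Luo and Zheng \cite{LuoZ} used this device for the elliptic NLS on $\T^3$, with a bound on the linearized flow in $H^{-1/2}$. We bound it in $\FL^\infty$ by the counting estimate of \cite{BOW}. Part (ii) combines short-time Strichartz estimates, in the spirit of \cite{BGT,KT}, with the argument of Yudovich \cite{Yud}.
\end{remark}

\subsection{A cascade of resonances}

We sketch the proof of Theorem \ref{THM:1}. Put $y=x_1+x_2$ and $z=x_1-x_2$. The $k$th Fourier mode in $z$ is transported in $y$ at a speed proportional to $k$. The zero mode $\zeta(t,y)$ does not move. For each $y$ it is an oscillator of frequency $|\zeta|^2$, driven by the other modes.

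We choose $|\zeta|^2\approx\om_j$ on a very short interval $J_j$, where $\om_j\to\infty$. We also put a wave of frequency $2\om_j$ and amplitude $\om_j^{-\al}$ into a moving mode. Such data belong to $\FL^{s,p}$ for $s<\al-\frac1p$. Near resonance, the phase of the $j$th oscillator obeys a pendulum equation whose instability rate $\g_j\sim\om_j^{(1-\al)/2}$ is unbounded as long as $\al<1$.

In the first solution every pendulum stays near its unstable equilibrium. In the second, the $j$th pendulum makes one full turn near a time $\tau_j$, with $\tau_j\to0$. Both behaviors are prescribed through boundary value problems, which are stable, but the resulting initial data need not agree. The turn of pendulum $j+1$ emits a pulse that kicks pendulum $j$. The kick depends on the initial phase on $J_j$, and we tune this phase, for each $y$, so that the initial data agree exactly. Thus each turn is caused by an earlier one, and there is no first turn.

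In fluid mechanics, non-uniqueness has been derived from instability by Vishik (see \cite{ABC}) and from a cascade that starts at infinite frequency by Coiculescu and Palasek \cite{CP}. We share this general idea, although the mechanism here is different.

\subsection{Outline of the paper}

Section \ref{SEC:2} contains the estimates needed for Theorem \ref{THM:2}, which is proved in Section \ref{SEC:3}. Section \ref{SEC:4} treats a single oscillator, and Section \ref{SEC:5} proves Theorem \ref{THM:1}. These two sections are independent of the earlier ones. Corollary \ref{COR} is proved in Appendix \ref{SEC:A}.

\section{Preliminaries}\label{SEC:2}

\subsection{Notations}

We write $A\les B$ for $A\le CB$, and $p'$ for the exponent conjugate to $p$. The measure on $\T^2$ is normalized. We set $S(t)=e^{it\Box}$ and $|n|_-^2=j^2-k^2$ for $n=(j,k)$. For dyadic $N\geq 1$, $u_N$ denotes a smooth Littlewood--Paley piece of $u$.

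\subsection{Trilinear estimates}

For $n\in\Z^2$ and $\mu\in\Z$, let $\Gamma_\mu(n)$ be the set of $(n_1,n_2,n_3)$ such that
\[
n=n_1-n_2+n_3,\qquad n\ne n_1,n_3,\qquad |n|_-^2-|n_1|_-^2+|n_2|_-^2-|n_3|_-^2=\mu .
\]
By \cite[Lemma 2.1]{BOW}, for $i\ne j$ and any $\theta>0$, the number of elements of $\Gamma_\mu(n)$ with $|n_i|\sim N_i$ and $|n_j|\sim N_j$ is $O(N_iN_j\max(N_i,N_j)^\theta)$, uniformly in $n$ and $\mu$. Dyadic summation gives
\begin{equation}\label{count}
\sup_{n,\mu}\sum_{\Gamma_\mu(n)}\jb{n_i}^{-sp'}\jb{n_j}^{-sp'}<\infty\qquad\text{for } s>\tfrac1{p'},\ i\neq j .
\end{equation}

Fix $1<p<\infty$ and $\frac1{p'}<b<1$. For $r\in\{p,\infty\}$, set
\[
\|u\|_{X^{s,b}_r}=\big\|\jb n^s\jb{\lambda+|n|_-^2}^b\,\ft u(\lambda,n)\big\|_{\l^r_nL^p_\lambda},
\]
and let $X_r^{s,b}(T)$ be the space of restrictions to $[0,T]$. The time exponent is $p$ in both cases. We have $X^{s,b}_r\subset L^\infty_t\FL^{s,r}$ and, for $T\le1$,
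\begin{equation}\label{lin}
\Big\|S(t)f+\int_0^tS(t-t')F(t')dt'\Big\|_{X^{s,b}_r(T)}\les\|f\|_{\FL^{s,r}}+T^{1-b}\|F\|_{X^{s,0}_r(T)} .
\end{equation}
For $r=p$ see \cite[Lemma A.1]{BOW}. The estimate holds for each spatial frequency separately, and hence also for $r=\infty$.

Define the trilinear operator $\NN$ by
\[
\ft{\NN(u_1,u_2,u_3)}(n)=\sum_{\mu\in\Z}\sum_{\Gamma_\mu(n)}\ft u_1(n_1)\cj{\ft u_2(n_2)}\ft u_3(n_3)-\ft u_1(n)\cj{\ft u_2(n)}\ft u_3(n).
\]
Then $\NN(u):=\NN(u,u,u)=|u|^2u-2\|u\|_{L^2}^2u$.

\begin{lemma}\label{LEM:tri}
Let $s>\frac1{p'}$ and $i\in\{1,2,3\}$. Then
\begin{align*}
\|\NN(u_1,u_2,u_3)\|_{X^{s,0}_p}&\les\prod_{j=1}^3\|u_j\|_{X^{s,b}_p},\\
\|\NN(u_1,u_2,u_3)\|_{X^{0,0}_\infty}&\les\|u_i\|_{X^{0,b}_\infty}\prod_{j\ne i}\|u_j\|_{X^{s,b}_p}.
\end{align*}
\end{lemma}

\begin{proof}
The first bound is essentially \cite[Proposition A.2]{BOW}, and the same argument gives both. Adjoin $(n,n,n)$ to $\Gamma_0(n)$, which preserves \eqref{count}. For the first bound, split the sum according to the largest $|n_i|$ and use $\jb n^s\les\jb{n_i}^s$. In both cases the weights $\jb{n_j}^{-s}$, $j\ne i$, remain.

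Let $f_j$ be the weighted Fourier transform of $u_j$ that appears in its norm. Fix $(\lambda,n)$ and apply H\"older's inequality in all the convolution variables. Since $bp'>1$, the weights contribute at most a constant times
\[
\Big(\sum_\mu\jb{\lambda+|n|_-^2-\mu}^{-bp'}\sum_{\Gamma_\mu(n)}\prod_{j\ne i}\jb{n_j}^{-sp'}\Big)^{1/p'}\les1 .
\]
The $L^p_\lambda$-norm of the other factor is at most $\big(\sum_{n=n_1-n_2+n_3}\prod_j\|f_j(\cdot,n_j)\|_{L^p}^p\big)^{1/p}$. Taking the $\l^p_n$-norm or the $\l^\infty_n$-norm finishes the proof.
\end{proof}

\subsection{A short-time Strichartz estimate}

\begin{lemma}\label{LEM:str}
Let $1<p\le2$, $N\ge2$, and let $J$ be an interval with $|J|\sim N^{-1}\log N$. If $w$ has frequencies $|n|\les N$ and $(i\partial_t+\Box)w=F$, then for every $t_0\in J$,
\[
\|w\|_{L^2(J;L^\infty)}\les|J|^{\frac12}N^{\frac1{p'}}\|w(t_0)\|_{\FL^p}+\log N\,\|F\|_{L^2(J;L^1)} .
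\]
\end{lemma}

\begin{proof}
For $n=(j,k)$ put $\xi=j+k$ and $\eta=j-k$. Let $K(t,x)$ be the kernel of $S(t)\chi(\xi/N)\chi(\eta/N)$, where $\chi\in C_c^\infty(\R)$ equals $1$ on a large interval. For fixed $\eta$ we have $|n|_-^2=\eta^2+2\eta k$. Summing by parts twice in $k$ gives
\[
|K(t,x)|\les N\sum_{|\eta|\les N}\big(1+N\dist(x_1+x_2-2t\eta,2\pi\Z)\big)^{-2}\les NR(t),
\]
where $R(t)=\#\{|\eta|\le CN:\dist(2t\eta,2\pi\Z)\le N^{-1}\}$. The last step holds because, by taking differences, any arc of length $N^{-1}$ contains at most $R(t)$ of the points $2t\eta$. Therefore
\[
\int_{|t|\le|J|}\|K(t)\|_{L^\infty}dt\les N|J|+\sum_{1\le\eta\le CN}\Big(|J|+\frac1\eta\Big)\les\log N\sim N|J| .
\]
Young's inequality now bounds the Duhamel term. The $TT^*$ argument bounds the free evolution when $p=2$. The corresponding bound for $p=1$ is trivial, and we interpolate.
\end{proof}

\section{Uniqueness}\label{SEC:3}

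In this section we prove Theorem \ref{THM:2}. By continuity in $\mathcal D'$, a solution in $L^\infty_t\FL^{s,p}$ satisfies its bound at every time.

\subsection{Above the threshold}

Let $s>\frac1{p'}$, so that $\FL^{s,p}\subset L^2$. Let $u$ be a solution with $\|u(t)\|_{\FL^{s,p}}\le R$. Then $v=e^{-2i\int_0^t\|u\|_{L^2}^2dt'}u$ solves $i\partial_tv+\Box v+\NN(v)=0$. Since $v$ determines $u$, it suffices to show that $v$ is determined by $v(0)$ on an interval whose length depends only on $R$.

Let $P_N$ be the projection onto the frequencies in $[-N,N]^2$, and let $\Psi^N_t$ be the flow of the ODE $i\partial_tw+\Box w+P_N\NN(w)=0$ on the range of $P_N$. By \eqref{lin} and the first bound in Lemma \ref{LEM:tri}, there is $T_0=T_0(R)$ such that $\Psi_t^N(f)$ is bounded in $X^{s,b}_p(T_0)$, uniformly in $N$ and in $\|f\|_{\FL^{s,p}}\le R$. We apply the second bound to the linearized equation. After decreasing $T_0$, this gives
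\begin{equation}\label{Dflow}
\|D\Psi^N_t(f)\|_{\FL^\infty\to\FL^\infty}\les1,\qquad 0\le t\le T_0 .
\end{equation}

The function $P_Nv$ solves the same ODE up to the error $e_N=P_N(\NN(v)-\NN(P_Nv))$. Hence, for $0\le t\le t_1\le T_0$,
\[
\frac d{dt}\Psi^N_{t_1-t}(P_Nv(t))=D\Psi^N_{t_1-t}(P_Nv(t))[ie_N(t)] .
\]
Since $P_Nv\to v$ in $L^3_{t,x}$, we have $\NN(P_Nv)\to\NN(v)$ in $L^1_{t,x}$, and so $e_N\to0$ in $L^1_t\FL^\infty$. By \eqref{Dflow},
\[
\|P_Nv(t_1)-\Psi^N_{t_1}(P_Nv(0))\|_{\FL^\infty}\longrightarrow0 .
\]
Thus $v(0)$ determines $v(t_1)$, which proves Theorem \ref{THM:2}\,(i).

\subsection{The endpoint case}

Let $1<p\le2$ and $s=\frac1{p'}$, and let $u\in L^\infty_t\FL^{s,p}$ be a solution. Constants may depend on $u$. Since $s>\max(0,\frac43-\frac2p)$, the Hausdorff--Young inequality gives $\|u_N(t)\|_{L^3}\les N^{-\sigma}$ for some $\sigma\in(0,1)$. Hence $F=|u|^2u$ satisfies $\|F(t,\cdot+h)-F(t)\|_{L^1}\les|h|^\sigma$, and so $\|F_N(t)\|_{L^1}\les N^{-\sigma}$.

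For large $N$, divide $[0,T]$ into intervals $J$ as in Lemma \ref{LEM:str}. Square the estimate of the lemma, average over $t_0\in J$, and sum over $J$. This gives
\[
\|u_N\|_{L^2_TL^\infty}^2\les\int_0^T\|u_N(t)\|_{\FL^{s,p}}^2dt+N^{-2\sigma}(\log N)^2 .
\]
As $p\le2$, the right-hand side is summable over dyadic $N$. By the Cauchy--Schwarz inequality, $u_{\le N}=\sum_{L\le N}u_L$ therefore satisfies
\begin{equation}\label{yud}
\|u_{\le N}\|_{L^2_TL^\infty}^2=o(\log N).
\end{equation}
Moreover $\|u_N\|_{L^4_{t,x}}^2\le\|u_N\|_{L^2_TL^\infty}\|u_N\|_{L^\infty_TL^2}\les N^{-s}$. Thus $u\in L^4_{t,x}$ and $\|u-u_{\le N}\|_{L^4_{t,x}}^2\les N^{-s}$.

Let $\wt u$ be another such solution with the same data, and put $w=\wt u-u$. Both nonlinearities lie in $L^{4/3}_{t,x}$, so the $L^2$-identity for $w$ is justified by frequency truncation. It yields
\[
\|w(t)\|_{L^2}^2\les\int_0^t\!\!\int(|u|^2+|\wt u|^2)|w|^2
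\les N^{-s}+\int_0^t\big(\|u_{\le N}\|_{L^\infty}^2+\|\wt u_{\le N}\|_{L^\infty}^2\big)\|w\|_{L^2}^2\,dt' .
\]
Gronwall's inequality and \eqref{yud} give $\|w(t)\|_{L^2}^2\les N^{-s+o(1)}$. Hence $w=0$, which proves Theorem \ref{THM:2}\,(ii).

\section{The driven oscillator}\label{SEC:4}

\subsection{Null coordinates}

If $v(t,y,z)$ is $2\pi$-periodic in $y$ and $z$ and solves $i\partial_tv+\partial_y\partial_zv+|v|^2v=0$, then
\begin{equation}\label{uv}
u(t,x)=2v(4t,x_1+x_2,x_1-x_2)
\end{equation}
solves \eqref{HNLS}. From now on, a subscript $k$ denotes the $k$th Fourier coefficient in $z$. Write $v=\zeta(t,y)+U$ with $U_0=0$, and put $N(v)=|v|^2v$. The equation for $v$ becomes
\begin{align}
\partial_t\zeta&=i\big(|\zeta|^2\zeta+2V\zeta+W\cj\zeta+f\big),\label{ODE}\\
(\partial_t+k\partial_y)U_k&=iN_k(\zeta+U),\qquad k\ne0,\label{PDE}
\end{align}
where
\begin{gather}
\W=(V,W,f)=\big((|U|^2)_0,\ (U^2)_0,\ (|U|^2U)_0\big),\label{VWf}\\
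N_k(\zeta+U)=\zeta^2\cj{U_{-k}}+2|\zeta|^2U_k+2\zeta(|U|^2)_k+\cj\zeta(U^2)_k+(|U|^2U)_k,\qquad k\ne0.\label{Nk}
\end{gather}
In this section we study \eqref{ODE} for a given function $\W=\W(t)$.

\subsection{A model pendulum}

We need a smooth function $g:\R\to[0,1]$, equal to $1$ outside a compact interval, and a solution $\psi_*$ to
\[
\psi_*''=g\sin\psi_*,\qquad\psi_*(-\infty)=0,\quad\psi_*(+\infty)=2\pi,\qquad g\cos\psi_*\ge0 .
\]
To construct them, take a smooth $g_0:\R\to[0,1]$ with $g_0(r)=1$ for $r\le-1$ and $g_0(r)=0$ for $r\ge0$. Solve $\psi''=g_0\sin\psi$ with $\psi=4\arctan(\kappa e^r)$ for $r\le-1$, where $\kappa>0$ is so small that $\psi(0)<\frac\pi2$. For $r\ge0$ the solution is affine and increasing, so it reaches $\pi$. Translate that time to the origin, and extend by $g(-r)=g(r)$ and $\psi_*(-r)=2\pi-\psi_*(r)$.

Then $0<\psi_*'\le2$, and $\psi_*$ approaches its limits like $e^{-|r|}$. Since $\int g\sin\psi_*=\int\psi_*''=0$, we have
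\begin{equation}\label{mu}
\int_\R g\,(e^{i\psi_*}-1)\,dr=-\mu_*,\qquad\mu_*:=\int_\R g\,(1-\cos\psi_*)\,dr>0 .
\end{equation}

The next lemma is a standard exponential dichotomy estimate; compare \cite{Cop}.

\begin{lemma}\label{LEM:dich}
There exist $\be,\dl_0\in(0,1)$ and $R_0>0$ with the following property. Let $Q$ be a translate of $g$ or of $g\cos\psi_*$, let $r_2-r_1\ge R_0$, and let $E(r)$ be a complex $2\times2$ matrix with $|E|\le\dl_0$. Then the system
\[
Y'=(Y_2,\,QY_1)+EY+H\qquad\text{on }[r_1,r_2]
\]
has a unique solution with prescribed $Y_1(r_1)$ and $Y_1(r_2)$, and
\[
|Y(r)|\les e^{-\be(r-r_1)}|Y_1(r_1)|+e^{-\be(r_2-r)}|Y_1(r_2)|+\int_{r_1}^{r_2}e^{-\be|r-r'|}|H(r')|dr' .
\]
\end{lemma}

\begin{proof}
We have $0\le Q\le1$, and $Q\ge\frac12$ outside an interval of fixed length $\l_0$. Solve $\lambda_\pm'=Q-\lambda_\pm^2$ with $\lambda_+(r_1)=1$ and $\lambda_-(r_2)=-1$. By comparison, $2\be\le\pm\lambda_\pm\le1$ on $[r_1,r_2]$, where $2\be=(\sqrt2+\l_0)^{-1}$.

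Suppose first that $E=0$, and write $Y=y_+(1,\lambda_+)+y_-(1,\lambda_-)$. Then $y_\pm'=\lambda_\pm y_\pm+O(|H|)$. Integrate $y_-$ forward and $y_+$ backward. The boundary conditions determine $y_-(r_1)$ and $y_+(r_2)$ as soon as $e^{-2\be R_0}\le\frac12$. This proves the claim with $2\be$ in place of $\be$. A Neumann series then handles small $E$.
\end{proof}

\subsection{Normal form near a resonance}

Fix $\frac9{10}\le\al<1$. In Sections \ref{SEC:4} and \ref{SEC:5}, implicit constants may depend on $\al$ and $g$, but not on the parameters $\dl$, $T$, and $\om$. We first take $\dl$ small, then $T$ small, and finally the integer $\om$ large. Set
\begin{equation}\label{par}
\eps=\om^{-\al},\qquad\g=(8\om\eps)^{\frac12},\qquad\tau=\g^{-\frac12},\qquad a_\om(t)=i\eps\,g(\g(t-\tau))\,e^{2i\om t}.
\end{equation}
We write $\osc_hF=\sup_{|t-t'|\le h}|F(t)-F(t')|$.

A continuous function $\W=(V,W,f)$ on $[0,T]$, with $V$ real, is called \emph{admissible} if
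\[
|\W|\les1,\qquad\osc_{1/\om}(W-2a_\om)\les\dl\eps,\qquad\osc_{1/\om}f\les\eps .
\]
By averaging $W-2a_\om$ and $f$ over intervals of length $1/\om$, we obtain bounded $C^1$ functions $A_1,A_2$ with
\begin{equation}\label{corr}
|W-2a_\om-A_1|+\om^{-1}|\dot A_1|\les\dl\eps,\qquad|f-A_2|+\om^{-1}|\dot A_2|\les\eps .
\end{equation}
We call any such pair \emph{correctors} for $\W$. They remain correctors if $\W$ is changed by $O(\dl\eps)$.

In the polar coordinates $\zeta=\sqrt Ie^{i\theta}$, equation \eqref{ODE} reads
\begin{align*}
\dot I&=-2I\im(We^{-2i\theta})-2\sqrt I\im(fe^{-i\theta}),\\
\dot\theta&=I+2V+\re(We^{-2i\theta})+I^{-\frac12}\re(fe^{-i\theta}).
\end{align*}
We introduce the time $r=\g t$ and the coordinates $X=(\psi,\rho)$ given by
\begin{equation}\label{coord}
\theta=\om t+\frac\pi4+\frac\psi2,\qquad\frac\g2\rho=I-\om+\re(A_1e^{-2i\theta})+2\om^{-\frac12}\re(A_2e^{-i\theta}).
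\end{equation}
Differentiating, we find
\begin{align*}
\frac\g2\dot\rho={}&-2I\im\big((W-A_1)e^{-2i\theta}\big)+\re(\dot A_1e^{-2i\theta})+2(\dot\theta-I)\im(A_1e^{-2i\theta})\\
&-2\sqrt I\im\big((f-A_2)e^{-i\theta}\big)+2\om^{-\frac12}\re(\dot A_2e^{-i\theta})+2(\om^{-\frac12}\dot\theta-\sqrt I)\im(A_2e^{-i\theta}).
\end{align*}
We extend these expressions holomorphically in $X$ to the region $|\im\psi|<1$, $|\rho|<3$. For instance, $\re(Ze^{-i\theta})$ means $\frac12(Ze^{-i\theta}+\cj Ze^{i\theta})$.

In this region $I=\om+O(\g)$ and $\dot\theta=I+O(1)$. By \eqref{corr}, the first line above equals $4\om\eps\,g(\g(t-\tau))\sin\psi+O(\dl\om\eps)$, and the second line is $O(\g^2\om^{-1/2})$. Hence, with $r_0=\g\tau$,
\begin{equation}\label{pend}
\frac{dX}{dr}=\big(\rho,\ g(r-r_0)\sin\psi\big)+\RR(r,X),\qquad|\RR|\les\dl .
\end{equation}
By Cauchy's estimate, the $X$-derivatives of $\RR$ are also $O(\dl)$ in a slightly smaller region.

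We need two more consequences of these formulas. First, replacing $\psi$ by $\psi+2\pi$ has the same effect as changing the signs of $f$ and $A_2$. Thus
\begin{equation}\label{sym}
|\RR(r,\psi+2\pi,\rho)-\RR(r,\psi,\rho)|\les\om^{-\frac12}.
\end{equation}
Second, for fixed correctors, $\RR$ is affine in $\W$. Adding $\W'=(V',W',f')$ to $\W$ adds $\eps^{-1}\K(t,X)\W'$ to $\RR$, where $\K$ is real-linear in $\W'$, holomorphic in $X$, and satisfies
\begin{equation}\label{K}
\K(t,X)\W'=\big(0,-\tfrac12\im(e^{-2i\theta}W')\big)+O(\om^{-\frac12}|\W'|),\qquad|\partial_t\K|\les\om .
\end{equation}

Without $\RR$, equation \eqref{pend} has the orbits $X^{(0)}=(0,0)$ and $X^{(1)}(r)=(\psi_*,\psi_*')(r-r_0)$.

\begin{lemma}\label{LEM:bvp}
There is a small $c_0>0$, depending only on $g$, with the following property. Let $\W$ be admissible, $\l\in\{0,1\}$, and let $c$ be complex with $|c|\le c_0$. Then \eqref{pend} has a unique solution on $[0,\g T]$ in a fixed small neighborhood of $X^{(\l)}$ such that $\psi(0)=c$ and $\psi(\g T)=2\pi\l$. It is holomorphic in $c$, real for real $c$, and
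\begin{equation}\label{close}
|X-X^{(\l)}|\les c_0e^{-\be r}+\dl .
\end{equation}
If $X^\sharp$ corresponds to $(\W^\sharp,c^\sharp)$ and $|\W-\W^\sharp|\le\dl\eps$, then, with common correctors,
\begin{equation}\label{Lip}
|X-X^\sharp|\les|c-c^\sharp|+\eps^{-1}\|\W-\W^\sharp\|_{L^\infty}.
\end{equation}
\end{lemma}

\begin{proof}
The difference $X-X^{(\l)}$ solves the system of Lemma \ref{LEM:dich} with $E=0$ and with forcing equal to $\RR$ plus a quadratic term. Its boundary values are $c+O(\dl)$ and $O(\dl)$. The contraction principle in a small ball of $L^\infty$ gives existence, uniqueness, holomorphy, and \eqref{Lip}. For \eqref{close}, absorb the quadratic term into $E$ and apply Lemma \ref{LEM:dich} again.
\end{proof}

A change of correctors is a bi-Lipschitz change of coordinates that moves $\rho$ by $O(1/\g)$. By uniqueness, the solution $(I,\theta)$ does not depend on the correctors.

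\subsection{Emission and reception}

Let $\W$ and $\wt\W$ be admissible, and let $|c|\le c_0$. The \emph{pair} associated with $(\W,\wt\W,c)$ consists of the solution $X$ for $(\W,c)$ with $\l=0$ and the solution $\wt X$ for $(\wt\W,c)$ with $\l=1$. For real $c$ they define solutions $\zeta$ and $\wt\zeta$ to \eqref{ODE} with the same initial phase. Thus $\zeta(0)=\wt\zeta(0)$ precisely when the \emph{mismatch}
\[
M(c)=\wt I(0)-I(0)
\]
vanishes. For any quantity $F$ we write $\D F=\wt F-F$, and we extend $\D F$ by zero to $t<0$. We also set $\A_hF(t)=h^{-1}\int_{t-h}^tF(t')dt'$.

Suppose that $|\D\W|\le\dl\eps$ on $[0,t_1]$. On this interval we use the correctors of $\W$ for both solutions, and we put $Y=\wt X-X$. Then $Y_1(0)=0$ and $M(c)=\frac\g2Y_2(0)$.

Let $R_1$ be a large constant. For $r\le r_0-R_1$, both $X$ and $\wt X$ are small by \eqref{close}, and so
\begin{equation}\label{Y}
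Y'=\big(Y_2,\ g(r-r_0)Y_1\big)+EY+\eps^{-1}\K(t,X)\D\W,\qquad|E|\le\dl_0 .
\end{equation}
Here $E$ is the average over the segment $[X,\wt X]$ of the Jacobian of the vector field \eqref{pend} for $\wt\W$, minus the linear part displayed in \eqref{Y}. For $r\ge r_0+R_1$, \eqref{sym} shows that $Y-(2\pi,0)$ solves an equation of the same form with an additional forcing $O(\om^{-1/2})$. In particular, if $R_0/\g\le t_1\le\tau/2$, then Lemma \ref{LEM:dich} gives
\begin{equation}\label{Ybd}
|Y(\g t)|\les\eps^{-1}\|\D\W\|_{L^\infty(0,t_1)}+e^{-\be\g(t_1-t)},\qquad0\le t\le t_1 .
\end{equation}

The next lemma describes the signal produced by the turn of $\wt X$.

\begin{lemma}[emission]\label{LEM:emit}
Let $c$ be real, $2\tau\le t_*\le\min(\dl,T/2)$, and $|\D\W|\le\om^{-2}$ on $[0,2t_*]$. Put $h=2\pi/\om$ and $L^1=L^1(0,t_*)$.

\smallskip\noindent
\textup{(i)} Let $G$ be one of $\D(\zeta^2)$, $\D(|\zeta|^2)$, $\D\zeta$, $\D\cj\zeta$. Then
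\[
\|G\|_{L^1}\les\om/\g,\qquad\|\A_h(\varphi G)\|_{L^1}\les\g\|\varphi\|_{C^\al}.
\]
Unless $G=\D(\zeta^2)$, the second bound holds with an extra factor $\dl$.

\smallskip\noindent
\textup{(ii)} Let $\varphi=a_\om+\cj{a_\om}+\varphi_1$ with $|\varphi_1|\les1$ and $\osc_h\varphi_1\les\dl\eps$. Then
\[
\|\A_h(\varphi\,\D(\zeta^2))-\Pi\|_{L^1}\les\dl^{\frac12}\g,\qquad\Pi(t):=\frac{\g^2}8\big[g\,(e^{i\psi_*}-1)\big](\g(t-\tau)).
\]
\end{lemma}

\begin{proof}
Let $Z=e^{i\wt\psi}-e^{i\psi}$. Lemma \ref{LEM:dich} on $[0,r_0-R_1]$ and on $[r_0+R_1,2\g t_*]$ gives
\[
|Z|\les e^{-\be|r-r_0|}+\om^{-\frac12}\qquad\text{for }t\le t_* .
\]
By \eqref{close}, $Z=e^{i\psi_*(r-r_0)}-1+O(\dl)$ for $r\ge r_0/2$. Consequently
\begin{equation}\label{Z}
\|Z\|_{L^1}\les\g^{-1},\qquad\big\|Z-(e^{i\psi_*(\g(\cdot-\tau))}-1)\big\|_{L^1}\les\dl^{\frac12}\g^{-1}.
\end{equation}
The time derivatives of $\psi$, $\wt\psi$, and $Z$ are $O(\g)$. By \eqref{coord},
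\[
\D(\zeta^2)=i\om e^{2i\om t}Z+O(\g),\qquad\D(|\zeta|^2)=O(\g),\qquad\D\zeta=\om^{\frac12}e^{i\om t+i\frac\pi4}\D(e^{i\psi/2})+O(1).
\]
Since $t_*\le\dl$, the error terms are $O(\dl\g)$ in $L^1$. The first bound in (i) follows.

For $t\ge h$ and any integer $k\ne0$, we have $|\A_h(e^{ik\om t}F)(t)|\le\sup_{[t-h,t]}|F-F(t)|$. The interval $[0,h]$ contributes only $O(\|\varphi\|_{L^\infty})$ to the $L^1$-norms below. Taking $F=\varphi Z$ and using \eqref{Z}, we get
\begin{equation}\label{avg}
\|\A_h(\varphi\,\D(\zeta^2))\|_{L^1}\les\frac\om\g\osc_h\varphi+\dl\g\|\varphi\|_{L^\infty}.
\end{equation}
In the same way, $\|\A_h(\varphi\,\D\zeta)\|_{L^1}\les\|\varphi\|_{C^\al}$. Since $\osc_h\varphi\les\eps\|\varphi\|_{C^\al}$ and $\om\eps=\g^2/8$, this proves (i).

In (ii), $\varphi_1$ contributes $O(\dl\g)$ by \eqref{avg}. With $g=g(\g(t-\tau))$, the other two terms give
\[
(a_\om+\cj{a_\om})\D(\zeta^2)=\om\eps\,gZ\,(1-e^{4i\om t})+O(\g\eps).
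\]
For $t\ge h$, the average of this expression is $\om\eps\,gZ+O(\g\eps)$. Now apply \eqref{Z}.
\end{proof}

We next compute the mismatch caused by a short pulse in $\D W$.

\begin{lemma}[reception]\label{LEM:rec}
Let $t_*=\tau/8$, $0<h<t_*$, and $\sigma\ge e^{-\g^{1/4}}$. Suppose that, on $[0,t_*]$,
\[
|\D\W|\le\dl\min\Big(\eps,\frac\sigma{\om h}\Big),\qquad\|\A_h\D\W\|_{L^1}\les\sigma,\qquad\|\A_h\D W-\Pi_0\|_{L^1}\les\dl^{\frac12}\sigma,
\]
where $\Pi_0$ is supported in $[0,\dl/\om]$ and $\int\Pi_0\,dt=-\frac i4\mu_*\sigma+O(\dl\sigma)$. Then, for all complex $|c|\le c_0$,
\[
M(c)=\om\sigma\Big(\frac{\mu_*}2\sin c+O(\dl^{\frac12})\Big).
\]
\end{lemma}

\begin{proof}
Put $\nu=\g\sigma/\eps$ and
\[
\Xi(\g t)=-\frac\g\eps\int_t^{t_*}\K(t',X(\g t'))\,\D\W(t')\,dt' .
\]
The kernel is bounded and has Lipschitz constant $O(\om)$ in $t'$. Replacing $\D\W$ by $\A_h\D\W$ therefore changes $\Xi$ by $O(\g\eps^{-1}\om h\|\D\W\|_{L^\infty})=O(\dl\nu)$. By \eqref{K},
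\[
\Xi(\g t)=\Big(0,\ \frac\g{2\eps}\int_t^{t_*}\im(e^{-2i\theta}\Pi_0)\,dt'\Big)+O(\dl^{\frac12}\nu).
\]
Thus $|\Xi|\les\nu$ everywhere, and $|\Xi|\les\dl^{1/2}\nu$ for $t\ge\dl/\om$. On the support of $\Pi_0$ we have $e^{\mp2i\theta}=\mp ie^{\mp ic}+O(\dl)$. Hence
\[
\Xi(0)=\Big(0,\ \frac{\mu_*\nu}8\sin c\Big)+O(\dl^{\frac12}\nu).
\]
By \eqref{Y}, $Y-\Xi$ solves the system of Lemma \ref{LEM:dich} on $[0,\g t_*]$ with forcing $O(|\Xi|)$. Therefore
\[
|Y(0)-\Xi(0)|\les|\Xi_1(0)|+e^{-\be\g t_*}+\int_0^{\g t_*}e^{-\be r}|\Xi|\,dr\les\dl^{\frac12}\nu .
\]
Since $M=\frac\g2Y_2(0)$ and $\frac\g2\nu=4\om\sigma$, the lemma follows.
\end{proof}

\section{Non-uniqueness}\label{SEC:5}

In this section we prove Theorem \ref{THM:1}. Fix an integer $B\ge1000/(1-\al)$. For a large integer $\om_0$, chosen after $\dl$ and $T$, set
\[
\om_j=\om_0^{B^j},\qquad m_j=\om_{j+2}^{-1},\qquad J_j=[m_j,2m_j]\subset\T\qquad(j\ge1).
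\]
Let $\eps_j,\g_j,\tau_j,a_j$ be given by \eqref{par} with $\om=\om_j$. The scales are separated as follows:
\begin{equation}\label{scales}
\g_{j+1}\ge\om_j^{500},\qquad\tau_{j+1}\le\om_j^{-250},\qquad m_j^{1-\al}\le\om_{j+1}^{-1000},\qquad m_{j+1}=m_j^B .
\end{equation}
Moreover, $e^{-\g_j^{1/4}}$ is smaller than any fixed negative power of $\om_j$ once $\om_0$ is large.

We restrict each $a_j$ to $[-\pi,\pi]$ and extend it periodically. The result is smooth because $g=1$ outside a compact interval. Put $a=\sum_{j\ge1}a_j$. Since $|a_j|\le\eps_j$ and $|\dot a_j|\les\eps_j\om_j$, lacunarity gives
\begin{equation}\label{drive}
\|a\|_{C^\al}\les1,\qquad|a|\les\dl,\qquad\osc_{2\pi/\om_j}(a-a_j)\les\dl\eps_j .
\end{equation}

\subsection{Construction of two solutions}

Let $U^0=e^{iz}+(1+a(t+y))e^{-iz}$, which solves the linear equation. Define
\[
\mathcal B=\Big\{U:\ U_0=0,\ \ \sum_{k\ne0}|k|\,\|U_k-U_k^0\|_{C^\al([0,T]\times\T)}\le\dl\Big\}.
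\]
This set is convex and compact for the norm $\sum_k\|U_k\|_{L^\infty}$. For $U\in\mathcal B$, the coefficients \eqref{VWf} satisfy
\[
\|\W\|_{C^\al}\les1,\qquad\|W-2-2a(t+y)\|_{C^\al}\les\dl .
\]
By \eqref{drive} and $m_j^\al\le\dl\eps_j$, the function $\W(\cdot,y)$ is admissible for $\om=\om_j$ whenever $y\in J_j$.

To each $(U,\wt U)\in\mathcal B^2$ we now assign zero modes $\zeta$ and $\wt\zeta$. For $y\notin\bigcup_jJ_j$, let $\zeta(\cdot,y)$ and $\wt\zeta(\cdot,y)$ solve \eqref{ODE} with zero initial data and coefficients $\W(\cdot,y)$ and $\wt\W(\cdot,y)$. They are $O(1)$, because $\partial_t|\zeta|\le|W||\zeta|+|f|$.

For $y\in J_j$, let $M_j(c,y)$ be the mismatch for $\W(\cdot,y)$, $\wt\W(\cdot,y)$, and $\om=\om_j$. We would like to choose $c$ as a zero of $M_j$. Since we do not yet know that one exists, we use a monotone substitute. With $c_1=c_0/2$ and $\kappa_j=\frac18\mu_*\om_jm_{j+1}\g_{j+1}$, set
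\[
M_j^+(c,y)=\max_{-c_1\le c'\le c}\big(M_j(c',y)+\kappa_j(c-c')\big),\qquad c\in[-c_1,c_1].
\]
Then $M_j^+-\kappa_jc$ is continuous and nondecreasing in $c$. Let $\mathsf c_j(y)$ be the unique minimizer of $|M_j^+(\cdot,y)|$ on $[-c_1,c_1]$. It has two properties:
\begin{itemize}
\item[(a)] If $M_j(\cdot,y)$ changes by at most $\eta$ in the supremum norm, then $\mathsf c_j(y)$ changes by at most $\eta/\kappa_j$.
\item[(b)] If $M_j(\cdot,y)$ changes sign and $\partial_cM_j\ge\kappa_j$ on $[-c_1,c_1]$, then $M_j(\mathsf c_j(y),y)=0$.
\end{itemize}
For $y\in J_j$, let $(\zeta,\wt\zeta)(\cdot,y)$ be the pair associated with $c=\mathsf c_j(y)$. By \eqref{Lip} and (a), it depends continuously on $y\in J_j$ and on $(U,\wt U)$. On $J_j$ we have
\begin{equation}\label{size}
|\zeta|+|\wt\zeta|\les\om_j^{\frac12},\qquad|\partial_t\zeta|+|\partial_t\wt\zeta|\les\om_j^{\frac32}.
\end{equation}

Define the Duhamel operator $\J$ by $(\J F)_k(t,y)=i\int_0^tF_k(t-t',y-kt')\,dt'$.

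\begin{lemma}\label{LEM:fix}
There exists $(U,\wt U)\in\mathcal B^2$ such that, for all $k\ne0$,
\[
U_k=U_k^0+(\J N(\zeta+U))_k,\qquad\wt U_k=U_k^0+(\J N(\wt\zeta+\wt U))_k .
\]
\end{lemma}

\begin{proof}
Let $\mathfrak b=1+\sum_j\om_j^2\ind_{J_j}$ and $q_0=2/(1-\al)$. By \eqref{scales}, $\|\mathfrak b\|_{L^{q_0}(\T)}\les1$. For $k\ne0$ and an interval $S$ with $|S|\le1$, H\"older's inequality gives
\begin{equation}\label{trans}
\int_S\mathfrak b(y-kt')\,dt'\les|S|^{\al'},\qquad\al':=\frac{1+\al}2 .
\end{equation}
By \eqref{Nk} and \eqref{size}, $F=N(\zeta+U)$ satisfies $\|F_k(\cdot,y)\|_{C^\al_t}\le\mathfrak b(y)F_k^*$ for $k\neq0$, where $\sum_{k\ne0}|k|F_k^*\les1$. For $\eta>0$, \eqref{trans} then yields
\begin{align*}
|(\J F)_k(t,y)|&\les F_k^*\,T^{\al'},\\
|(\J F)_k(t+\eta,y)-(\J F)_k(t,y)|&\les F_k^*\,(\eta^\al T^{\al'}+\eta^{\al'}),\\
|(\J F)_k(t+\eta,y+k\eta)-(\J F)_k(t,y)|&\les F_k^*\,\eta^{\al'}.
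\end{align*}
A shift in $y$ of size at most $T/2$ is the composition of shifts of the last two kinds. Larger shifts are covered by the first bound. Hence $\|(\J F)_k\|_{C^\al}\les T^{\al'-\al}F_k^*$. For small $T$, the right-hand sides in the lemma therefore define a map from $\mathcal B^2$ to itself.

If $(U,\wt U)$ varies along a convergent sequence, then $\zeta$ and $\wt\zeta$ converge uniformly in $t$ for each $y$. By dominated convergence, each $F_k$ with $k\ne0$ converges in $L^{q_0}_yL^\infty_t$, and so each $(\J F)_k$ converges uniformly. The map is thus continuous, and Schauder's theorem gives a fixed point.
\end{proof}

We fix this fixed point from now on. Both $v=\zeta+U$ and $\wt v=\wt\zeta+\wt U$ solve \eqref{ODE} and \eqref{PDE}. Their initial data agree, except possibly in the zero mode on $\bigcup_jJ_j$.

\subsection{Matching the initial data}

\begin{proposition}\label{PROP:match}
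We have $\zeta(0,y)=\wt\zeta(0,y)$ for all $j\ge1$ and $y\in J_j$.
\end{proposition}

\begin{proof}
We use induction on $j$. Assume the claim on $J_i$ for all $i<j$. We drop the index $j$ from $\om,\eps,\g,\tau$, and mark the parameters of level $j+1$ with a prime. Put
\[
m=m_{j+1},\qquad\sigma=m\g',\qquad\Lambda=\om_{j-1}^2,\qquad\Omega=\T\setminus\bigcup_{i\ge j}J_i .
\]
By \eqref{scales}, $\Lambda\tau\le\dl$. Let $w_k=\D U_k$ for $k\ne0$, and let $w_0=\ind_\Omega\D\zeta$. The induction hypothesis gives $w(0)=0$, and hence
\begin{equation}\label{w}
w=\J(Lw)+\J G,\qquad Lw=\ind_\Omega\big((v+\wt v)\cj{\wt v}\,w+v^2\cj w\big),
\end{equation}
where $G_0=0$ and $G_k=\ind_{\Omega^c}\D N_k$ for $k\ne0$. By \eqref{size}, the two coefficients of $L$ are $O(\Lambda)$ in the norm $\sum_k\sup_y\|\cdot\|_{C^\al_t}$.

For $q\in\{1,\infty\}$ define
\[
\|F\|_{q,t}=\sum_k\sup_y\|F_k(\cdot,y)\|_{L^q(0,t)},\qquad\|F\|^*_{q,t}=\sum_k\int_0^{2\pi}\|F_k(\cdot,y)\|_{L^q(0,t)}\,dy .
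\]
Minkowski's inequality gives
\begin{equation}\label{J}
\|\J F\|_{q,t}\le t\|F\|_{q,t},\qquad\text{and}\qquad\|\J F\|_{q,t}\les\|F\|^*_{q,t}\quad\text{if }F_0=0 .
\end{equation}
In particular, for $t\le\tau$ the term $\J(Lw)$ can be absorbed, and $\|w\|_{q,t}\les\|G\|^*_{q,t}$.

\medskip\noindent
\textbf{Step 1: the size of $w$.} Let $d(t)=\|w\|_{\infty,t}$, so that $|\D\W|\les d(t)$ on $[0,t]$. By \eqref{Nk} and \eqref{size}, the interval $J_i$ contributes $O(m_i\om_i)$ to $\|G\|^*_{\infty,t}$. Hence $d(\tau)\les m_j\om$, and
\begin{equation}\label{crude}
|\D\W|\le(\om')^{-2}\le\dl\eps\qquad\text{on }[0,\tau]\times\T .
\end{equation}

On $J_j$ we have $|\D\zeta|\les\om^{1/2}|Y|$ and $\sum_k|G_k|\les\om(|\D\zeta|+d)$. Let $\tau/4\le t$ and $t_1=t+\tau/(8B)\le\tau/2$. By \eqref{Ybd}, the contribution of $J_j$ to $\|G\|_{\infty,t}^*$ is $O(m_j\om^3(d(t_1)+m))$. The intervals $J_i$ with $i>j$ contribute $O(m\om')$. Therefore
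\[
d(t)\le Cm\om'+m_j^{\frac12}d(t_1).
\]
We iterate this $2B$ times and use $m_j^B=m$, which gives $d(\tau/4)\les m\om'$.

Set $t_*=\tau/8$. Applying \eqref{Ybd} once more, we obtain
\begin{equation}\label{fine}
d(t_*)\les m\om',\qquad|Y|\les\eps^{-1}m\om'\quad\text{on }[0,t_*]\times J_j .
\end{equation}
The bound on $Y$ holds for the pair associated with any $|c|\le c_0$.

\medskip\noindent
\textbf{Step 2: averaged bounds.} We now work on $[0,t_*]$, omit $t_*$ from the norms, and write $\A=\A_h$ with $h=2\pi/\om'$. Split $G=G^1+G^2$, where, for $k\ne0$,
\[
G^1_k=\ind_{J_{j+1}}\Big(\D(\zeta^2)\cj{U_{-k}}+2\D(|\zeta|^2)U_k+2\D\zeta\,(|U|^2)_k+\D\cj\zeta\,(U^2)_k\Big).
\]
By \eqref{fine} and \eqref{scales}, the contributions of $J_j$, $J_{j+1}$, and the later intervals to $G^2$ give
\[
\|G^2\|_\infty^*\les m_j\om^3\,m\om'+(m\om')^2+m_{j+2}\om_{j+2}\les m .
\]

By \eqref{crude}, Lemma \ref{LEM:emit} applies at level $j+1$ for every $y\in J_{j+1}$. It gives $\|G^1\|_1^*\les m\om'/\g'$ and $\|\A G^1\|_1^*\les\sigma$. Put $w^1=\J G^1$ and $w^2=w-w^1$. Since $\A$ commutes with $\J$, \eqref{J} yields
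\[
\|w\|_1+\|w^1\|_1\les m\om'/\g',\qquad\|\A w^1\|_1\les\sigma,\qquad\|w^2\|_1\les\dl\,m\om'/\g' .
\]
We shall use the elementary bound
\begin{equation}\label{comm}
\|\A(\varphi F)\|_{L^1}\les\|\varphi\|_{C^\al}\big(\|\A F\|_{L^1}+\eps'\|F\|_{L^1}\big),
\end{equation}
together with $\eps'm\om'/\g'=\sigma/8$. Applied to $w^2=\J(Lw)+\J G^2$, it gives
\[
\|\A w^2\|_1\les\Lambda\tau\big(\|\A w^2\|_1+\sigma\big)+m,\qquad\text{and so}\qquad\|\A w^2\|_1\les\dl\sigma .
\]
Up to an error $O((m\om')^2)$, the function $\D\W$ is real-linear in $w$ with $C^\al$ coefficients. Hence, for every $y$,
\begin{equation}\label{AW}
\|\A\D\W(\cdot,y)\|_{L^1}\les\sigma .
\end{equation}

\medskip\noindent
\textbf{Step 3: the pulse.} Fix $y\in J_j$. We have $\D W=2\sum_{k\ne0}U_{-k}w_k+O((m\om')^2)$. By \eqref{comm} and Step 2, $w^2$ contributes $O(\dl\sigma)$ to $\|\A\D W\|_{L^1}$. So do the terms with $|k|\ge2$, because these modes of $U$ are $O(\dl)$ in $C^\al$.

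The interval $J_{j+1}$ lies just to the left of $J_j$. Thus $w^1_{-1}(t,y)=0$, and
\[
2U_{-1}w^1_1(t,y)=2i\int_{J_{j+1}}U_{-1}(t,y)\,G^1_1(t-y+y',y')\,dy' .
\]
By Lemma \ref{LEM:emit}\,(i), the last three terms of $G_1^1$ again contribute $O(\dl\sigma)$. In terms of the delayed time $t'=t-y+y'$, the first term is $\varphi(t')\,\D(\zeta^2)(t',y')$ with
\[
\varphi(t')=\cj{U_{-1}(t',y')}\,U_{-1}(t'+y-y',y).
\]
Since $0\le y,y'\le2m_j$, the function $\varphi$ differs from $|1+a|^2$ by a function that is $O(\dl)$ in $C^\al$ and a function that is $O(m_j^\al)$ in $L^\infty$. With $a^\flat=a-a_{j+1}$ we have
\[
|1+a|^2=a_{j+1}+\cj{a_{j+1}}+|1+a^\flat|^2+2\re(\cj{a^\flat}a_{j+1})+|a_{j+1}|^2 .
\]
By \eqref{drive}, $\varphi$ therefore satisfies the hypothesis of Lemma \ref{LEM:emit}\,(ii) at level $j+1$.

Let $\Pi$ be the pulse in that lemma. The delay changes $\Pi$ by $O(m_j(\g')^2)$ in $L^1$. Since $\tau'\ll\dl/\om$, the part of $\Pi$ outside $[0,\dl/\om]$ is $O(\dl\g')$ in $L^1(\R)$. With $\Pi_0=2im\,\Pi\,\ind_{[0,\dl/\om]}$, we conclude from \eqref{mu} that
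\begin{equation}\label{pulse}
\|\A\D W(\cdot,y)-\Pi_0\|_{L^1}\les\dl^{\frac12}\sigma,\qquad\int\Pi_0\,dt=-\frac i4\mu_*\sigma+O(\dl\sigma).
\end{equation}

\medskip\noindent
\textbf{Step 4: conclusion.} By \eqref{fine} and \eqref{scales}, $\om h|\D\W|\les\om m\ll\dl\sigma$. Together with \eqref{crude}, \eqref{AW}, and \eqref{pulse}, this verifies the hypotheses of Lemma \ref{LEM:rec}. Hence
\[
M_j(c,y)=\om\sigma\Big(\frac{\mu_*}2\sin c+O(\dl^{\frac12})\Big)\qquad\text{for all complex }|c|\le c_0 .
\]
For small $\dl$, the function $M_j(\cdot,y)$ changes sign on $[-c_1,c_1]$. By Cauchy's estimate, $\partial_cM_j\ge\frac18\mu_*\om\sigma=\kappa_j$ there. Property (b) gives $M_j(\mathsf c_j(y),y)=0$, which closes the induction.
\end{proof}

\subsection{Regularity}

It remains to control the dependence of $\zeta$ and $\wt\zeta$ on $y$.

\begin{lemma}\label{LEM:reg}
For $y,y^\sharp\in J_j$ and $t\in[0,T]$, we have
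\[
|\zeta(t,y)-\zeta(t,y^\sharp)|+|\wt\zeta(t,y)-\wt\zeta(t,y^\sharp)|\les\om_{j+1}^4|y-y^\sharp|^\al .
\]
\end{lemma}

\begin{proof}
We keep the notation of the previous proof and put $\eta=|y-y^\sharp|$. We now know that $v(0)=\wt v(0)$. So $w$ and $G$ vanish at $t=0$, and their extensions by zero are $C^\al$ in time. Let
\[
d_\al=\sum_k\sup_{y'}\|w_k(\cdot,y')\|_{C^\al((-\infty,t_*])}<\infty .
\]
On $J_i$ with $i>j$, we have $\sum_k\|G_k\|_{C^\al_t}\les\om_i^2$. On $J_j$, \eqref{ODE} and \eqref{fine} give $|\D\zeta|+\om^{-1}|\partial_t\D\zeta|\les\om^{3/2}m\om'$, and so $\sum_k\|G_k\|_{C_t^\al}\les\om^4(m\om'+d_\al)$. Since $\J$ commutes with time translations, \eqref{w} and \eqref{J} yield
\[
d_\al\les\Lambda\tau\,d_\al+m_j\om^4(m\om'+d_\al)+m(\om')^2,\qquad\text{and so}\qquad d_\al\les m(\om')^2 .
\]

For $k\ne0$, the difference $w_k(t,y)-w_k(t-(y-y^\sharp)/k,y^\sharp)$ is the integral of $iG_k$ along a characteristic inside $J_j$, over a time of at most $\eta$. Summed over $k$, these integrals are $O(\om^3m\om'\eta)$. Combining this with the bound on $d_\al$, we get
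\begin{equation}\label{dd}
|\D\W(t,y)-\D\W(t,y^\sharp)|\les m(\om')^2\eta^\al,\qquad0\le t\le t_*/2 .
\end{equation}

Fix $c\in[-c_1,c_1]$, and let $(X,\wt X)$ and $(X^\sharp,\wt X^\sharp)$ be the associated pairs at $y$ and $y^\sharp$. On $[0,t_*/2]$ we use the correctors of $\W(\cdot,y)$ for all four. By \eqref{Lip},
\[
|X-X^\sharp|+|\wt X-\wt X^\sharp|\les\eps^{-1}\eta^\al .
\]
The matrices in \eqref{Y} then also satisfy $|E-E^\sharp|\les\eps^{-1}\eta^\al$. Subtract the two copies of \eqref{Y}. By \eqref{fine} and \eqref{dd}, $Y-Y^\sharp$ solves the system of Lemma \ref{LEM:dich} with forcing $O(\eps^{-1}m(\om')^2\eta^\al)$. Its first component vanishes at the left endpoint and is $O(\eps^{-1}\eta^\al)$ at the right endpoint. Since $e^{-\be\g t_*/2}\le m$, we obtain
\[
|M_j(c,y)-M_j(c,y^\sharp)|\les m(\om')^3\eta^\al .
\]
Property (a) gives $|\mathsf c_j(y)-\mathsf c_j(y^\sharp)|\les(\om')^3\eta^\al$. The lemma now follows from \eqref{Lip}.
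\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:1}]
Choose $\al\in[\frac9{10},1)$ with $\al>s+\frac1p$ and $\al>1-\frac1q$. Let $\zeta^0$ solve \eqref{ODE} with zero initial data for all $y\in\T$. By Gronwall's inequality, it is bounded in $C^\al_y$. We have $\zeta=\zeta^0+\sum_jZ_j$, where $Z_j=\ind_{J_j}(\zeta-\zeta^0)$. By Lemma \ref{LEM:reg} and \eqref{size},
\[
\|Z_j(t,\cdot+\eta)-Z_j(t)\|_{L^1}\les\om_{j+1}^4\big(m_j|\eta|^\al+\min(m_j,|\eta|)\big)\les\om_{j+1}^4m_j^{1-\al}|\eta|^\al .
\]
By \eqref{scales} this is summable in $j$, as is $\|Z_j(t)\|_{L^1}$. Since $U\in\mathcal B$, the Fourier coefficients of $v$ in $(y,z)$ therefore satisfy
\[
|\ft v(t,\xi,k)|\le C_k\jb\xi^{-\al},\qquad\sum_k\jb kC_k<\infty .
\]
The same holds for $\wt v$, and each coefficient is continuous in $t$.

Define $u$ and $\wt u$ on $[0,T/4]$ by \eqref{uv}. The frequency $(\xi,k)$ corresponds to $n=(\xi+k,\xi-k)$, and $\jb n^s\les\jb\xi^s\jb k$. By dominated convergence, $u$ and $\wt u$ are continuous in $\FL^{s,p}$ and in $\FL^{q'}\subset L^q$. They solve \eqref{HNLS}, and $u(0)=\wt u(0)$ by Proposition \ref{PROP:match}.

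Finally, \eqref{close} gives $\wt\psi-\psi=\pi+O(\dl)$ at time $\tau_j$ on $J_j$. Hence $\wt v(\tau_j)\ne v(\tau_j)$ for every $j$, and $\tau_j\to0$.
\end{proof}

\appendix

\section{Proof of Corollary \ref{COR}}\label{SEC:A}

Part (ii) follows at once from Theorems \ref{THM:1} and \ref{THM:2}. Theorem \ref{THM:1} also rules out unconditional well-posedness for $s<1-\frac1p$. It remains to treat $s\ge1-\frac1p$ in part (i).

\subsection{Local well-posedness}

Let $s>1-\frac1p$. By \cite[Theorem 1.2\,(i)]{BOW}, there is a local solution in $C([0,T];\FL^{s,p})\cap X^{s,b}_p(T)$, for some $b>\frac1{p'}$, which depends continuously on the data. In view of Theorem \ref{THM:2}\,(i), we only need to check that it is a solution in the sense of Definition \ref{DEF:sol}.

For $p\le2$ we have $\FL^{s,p}\subset L^4$. For $p>2$, H\"older's inequality gives $\|\jb n^{-s}\ft u\|_{\l^{p'}_nL^{p'}_\lambda}\les\|u\|_{X^{s,b}_p}$, because $s,b>\frac1{p'}-\frac1p$. For smooth $u$ supported in $|t|\le2$, Lemma \ref{LEM:tri} then yields
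\[
\|u\|_{L^4_{t,x}}^4=\iint\NN(u)\cj u\,dxdt+2\int\|u(t)\|_{L^2}^4dt\les\|u\|_{X^{s,b}_p}^4 .
\]
By density, $X^{s,b}_p(T)\subset L^4_{t,x}$, and the nonlinearity used in \cite{BOW} is the pointwise product.

\subsection{Norm inflation at the endpoint}

The following proposition rules out continuous dependence at the origin, and so completes the proof. For $p=2$, norm inflation is due to Shen and Wang \cite{SW}, who also use solutions that depend on one null variable.

\begin{proposition}\label{PROP:ill}
Let $1<p<\infty$ and $s=1-\frac1p$. For all $t>0$ and $\eta>0$, there is a smooth solution $u$ to \eqref{HNLS} with $\|u(0)\|_{\FL^{s,p}}\les\eta$ and $\|u(t)\|_{\FL^{s,p}}\ge\eta^{-1}$.
\end{proposition}

\begin{proof}
If $u(0)=\phi(y)$ with $y=x_1+x_2$, then $u(t)=G(\phi)$, where $G(\zeta)=\zeta e^{it|\zeta|^2}$. We may therefore work on $\T$. Since $\sum_{\xi\in\Z}\jb\xi^{-sp'}=\infty$, there are trigonometric polynomials $f$ with $\|f\|_{\FL^{s,p}}\le\eta$ and with $\|f\|_{L^\infty}$ as large as we wish.

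Let $F=\partial_{\bar\zeta}G(f)=itf^2e^{it|f|^2}$. Convolution with $\ft F$ has the same norm on $\l^p$ and on $\l^{p'}$. By interpolation, this norm is at least the norm on $\l^2$, which equals $t\|f\|_{L^\infty}^2$. So there is a trigonometric polynomial $\chi$ with
\[
\|\chi\|_{\FL^p}=\eta,\qquad\|F\cj\chi\|_{\FL^p}\ge\tfrac12\eta t\|f\|_{L^\infty}^2 .
\]
Put $\phi_N=f+N^{-s}\chi e^{iNy}$. Then $\|\phi_N\|_{\FL^{s,p}}\les\eta$ for large $N$. Since $s>0$, Taylor's formula gives
\[
N^s\,\ft{G(\phi_N)}(\xi-N)\longrightarrow\ft{F\cj\chi}(\xi)\qquad\text{for each fixed }\xi .
\]
By Fatou's lemma, $\liminf_N\|G(\phi_N)\|_{\FL^{s,p}}\ge\frac12\eta t\|f\|_{L^\infty}^2$. This exceeds $\eta^{-1}$ for a suitable $f$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABC} D.~Albritton, E.~Bru\'e, M.~Colombo, C.~De Lellis, V.~Giri, M.~Janisch, H.~Kwon, \emph{Instability and nonuniqueness for the $2d$ Euler equations in vorticity form, after M.~Vishik}, arXiv:2112.04943.

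\bibitem{BOW} E.~Ba\c{s}ako\u{g}lu, T.~Oh, Y.~Wang, \emph{Sharp unconditional well-posedness of the 2-$d$ periodic cubic hyperbolic nonlinear Schr\"odinger equation}, arXiv:2509.01650.

\bibitem{BGT} N.~Burq, P.~G\'erard, N.~Tzvetkov, \emph{Strichartz inequalities and the nonlinear Schr\"odinger equation on compact manifolds}, Amer. J. Math. 126 (2004), 569--605.

\bibitem{Christ} M.~Christ, \emph{Nonuniqueness of weak solutions of the nonlinear Schr\"odinger equation}, arXiv:math/0503366.

\bibitem{CP} M.~P.~Coiculescu, S.~Palasek, \emph{Non-uniqueness of smooth solutions of the Navier--Stokes equations from critical data}, arXiv:2503.14699.

\bibitem{Cop} W.~A.~Coppel, \emph{Dichotomies in stability theory}, Lecture Notes in Math. 629, Springer, 1978.

\bibitem{GKO} Z.~Guo, S.~Kwon, T.~Oh, \emph{Poincar\'e--Dulac normal form reduction for unconditional well-posedness of the periodic cubic NLS}, Comm. Math. Phys. 322 (2013), 19--48.

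\bibitem{Kato} T.~Kato, \emph{On nonlinear Schr\"odinger equations. II. $H^s$-solutions and unconditional well-posedness}, J. Anal. Math. 67 (1995), 281--306.

\bibitem{Kishi} N.~Kishimoto, \emph{Unconditional local well-posedness for periodic NLS}, J. Differential Equations 274 (2021), 766--787.

\bibitem{KT} H.~Koch, N.~Tzvetkov, \emph{On the local well-posedness of the Benjamin--Ono equation in $H^s(\R)$}, Int. Math. Res. Not. (2003), no.~26, 1449--1464.

\bibitem{LiuZ} B.~Liu, X.~Zheng, \emph{On sharp Strichartz estimate for hyperbolic Schr\"odinger equation on $\T^3$}, arXiv:2510.01886.

\bibitem{LuoZ} Y.~Luo, J.~Zheng, \emph{Unconditional uniqueness for the cubic nonlinear Schr\"odinger equation in $H^{1/2}(\T^3)$}, arXiv:2610.34733.

\bibitem{OW} T.~Oh, Y.~Wang, \emph{Normal form approach to the one-dimensional periodic cubic nonlinear Schr\"odinger equation in almost critical Fourier--Lebesgue spaces}, J. Anal. Math. 143 (2021), 723--762.

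\bibitem{Peng} Q.~Peng, \emph{Sharp nonuniqueness for singular solutions of the one-dimensional periodic cubic NLS}, arXiv:2608.07866.

\bibitem{SW} S.~Shen, Y.~Wang, \emph{Norm inflation for the cubic hyperbolic NLS on $\T^2$}, arXiv:2606.19309.

\bibitem{Wang} Y.~Wang, \emph{Periodic cubic hyperbolic Schr\"odinger equation on $\T^2$}, J. Funct. Anal. 265 (2013), 424--434.

\bibitem{Yud} V.~I.~Yudovich, \emph{Non-stationary flows of an ideal incompressible fluid}, Zh. Vychisl. Mat. Mat. Fiz. 3 (1963), 1032--1066.

\end{thebibliography}

\end{document}
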